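\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}

\begin{document}

\title[Hilbert series of algebras of quadratic growth]{Finitely presented algebras of quadratic growth with transcendental Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field we construct a quadratic algebra $A$ such that $\dim A_n=\alpha n+O(\log n)$ with $\alpha$ transcendental. Its Hilbert series is therefore transcendental, although $A$ is finitely presented and has Gelfand--Kirillov dimension two. Over a finite field, two is the least dimension in which this can happen. We also prove that rationality of the Hilbert series is undecidable for quadratic algebras of quadratic growth. The algebras are quotients of monomial algebras by relations that imitate a machine with one counter.
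\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We fix a field $k$. A {\sf graded algebra} will mean a connected graded $k$-algebra $A$ generated by a finite-dimensional space $A_1$. Its Hilbert series is
$$
H_A(t):=\sum_{n\ge 0}(\dim A_n)\,t^n .
$$
We say that $A$ has {\sf linear growth} if $\dim A_n$ is bounded, and {\sf quadratic growth} if $\dim A_n/n$ lies between two positive constants for all $n\ge1$. By Bergman's gap theorem there is nothing in between.

Our question is how slowly a finitely presented graded algebra can grow if its Hilbert series is not a rational function.

\subsection{}
Govorov \cite{G} proved that $H_A$ is rational when $A$ is defined by finitely many monomial relations, and conjectured the same for all finitely presented graded algebras. Shearer \cite{Sh} found a counterexample, and Anick \cite{An} showed that basic questions about these series are undecidable when the growth is unrestricted. Without finite presentation, transcendental series are easy to obtain even in small growth; see \cite{D}.

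At the bottom of the scale, Ufnarovskii \cite{U} asked whether the normal words of a finitely presented algebra of linear growth form a regular language. For graded algebras that would imply rationality. The closest work to ours is that of Piontkovski. He proved that finitely presented graded algebras of linear growth over a finite field have rational Hilbert series \cite{P1}. He also proved that in characteristic $p$ this fails precisely when $k$ is not algebraic over $\FF_p$ \cite{P2}; those examples depend on a transcendental scalar.

We settle the next case, quadratic growth, over all fields at once.

\subsection{The main result}
Call a presentation {\sf binomial} if each relation is either a word or a difference of two words of the same length.

\begin{thm}\label{thm.main}
Over every field there is a graded algebra $A$ with a finite binomial presentation such that
$$
\dim A_n=\alpha n+O(\log n)
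$$
for a transcendental number $\alpha>0$. In particular, $A$ has quadratic growth, $H_A$ is not rational, and the unit circle is a natural boundary for $H_A$.
\end{thm}

\begin{thm}\label{thm.undec}
There is no algorithm which, given a finite binomial presentation of a graded algebra known to have quadratic growth, decides whether its Hilbert series is rational.
\end{thm}

\begin{cor}\label{cor.sharp}
Over a finite field, the least Gelfand--Kirillov dimension of a finitely presented graded algebra with irrational Hilbert series is exactly $2$.
\end{cor}

To our knowledge, no finitely presented graded algebra of quadratic growth with irrational Hilbert series was previously known over a finite field, and none with an irrational value of $\lim \dim A_n/n$ over any field. We make no claim about linear growth in characteristic zero.

Encoding machines by semigroup relations is classical; see \cite{KS}. Belov and Ivanov \cite{BI} used it to obtain finitely presented semigroups of non-integral Gelfand--Kirillov dimension. The difficulty here is that every subword of a configuration, including those that occur in no computation, contributes to $\dim A_n$, and only $O(n)$ contributions are allowed. We arrange that a word can always be rewritten when it has three long blocks (Lemma \ref{lem.count}).

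The algebras are defined in section \ref{sect.alg}. Theorems \ref{thm.main} and \ref{thm.undec} are proved in section \ref{sect.proof}, a small example appears in section \ref{sect.ex}, and Corollary \ref{cor.sharp} is proved in section \ref{sect.rem}.

\subsection{Quadratic algebras}
Both theorems remain true if all relations are required to have degree two. This is shown in section \ref{sect.quad} by passing to a Veronese subalgebra.

\section{Preliminaries}

\subsection{Notation}
Words in a finite alphabet $G$ are denoted by $U$, $V$, $W$. A {\sf subword} always consists of consecutive letters. We write $\varphi$ for Euler's function.

\begin{lemma}\label{lem.basis}
Let $F$ be a set of words and $E$ a set of pairs of words of equal length. Call two words equivalent if one can be turned into the other by repeatedly replacing a subword $U$ by $V$, where $(U,V)$ or $(V,U)$ is in $E$. Then
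$$
k\langle G\rangle\big/\big(F,\ U-V \mid (U,V)\in E\big)
$$
has a basis indexed by those equivalence classes in which no word has a subword in $F$.
\end{lemma}
\begin{pf}
The quotient by the elements $U-V$ is the algebra of the monoid of equivalence classes. In it, the ideal generated by $F$ is spanned by the classes of words having a subword in $F$.
\end{pf}

\subsection{Programs}\label{sect.prog}
A {\sf program} consists of
\begin{itemize}
\item a squarefree integer $m>1$;
\item a finite set $\Sigma$ of {\sf states}, an initial state $\sigma_0$, and a set of {\sf marked} states not containing $\sigma_0$;
\item for each $\sigma\in\Sigma$ and each positive divisor $d$ of $m$,  a state $\nu(\sigma,d)\ne\sigma_0$ and a rational number $\mu(\sigma,d)>1$ such that $d\mu(\sigma,d)$ is an integer whose prime factors all divide $m$.
\end{itemize}
One {\sf step} of the program sends a pair $(\sigma,c)$, where $c$ is a positive integer, to
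$$
\big(\nu(\sigma,d),\ \mu(\sigma,d)\,c\big),\qquad d=\gcd(c,m).
$$
Let $(\sigma_i,c_i)$ be the pair reached from $(\sigma_0,1)$ after $i$ steps. Every prime factor of $c_i$ divides $m$. If $\gcd(g,m)=1$, the pair reached from $(\sigma_0,g)$ after $i$ steps is $(\sigma_i,c_ig)$.

Let $\lambda>1$ be the least of the numbers $\mu(\sigma,d)$, and let $M$ be the least common multiple of the integers $d\mu(\sigma,d)$. Then
\begin{equation}\label{eq.ci}
c_{i+1}>c_i\ge\lambda^i\qquad\hbox{and}\qquad c_i \ \hbox{ divides }\ M^i .
\end{equation}
We attach to the program the set and the real number
$$
Z:=\{i\mid \sigma_i \hbox{ is marked}\},\qquad
\theta:=\sum_{i\in Z}\Big(\frac1{c_i}-\frac1{c_{i+1}}\Big).
$$

\subsection{Counter machines}
A {\sf counter machine} has finitely many registers, each holding a non-negative integer, and finitely many states. In a non-halting state it does one of two things. Either it adds $1$ to a specified register and passes to a specified state, or it tests a specified register, subtracts $1$ if the register is non-zero, and passes to a state depending on the outcome of the test. It is undecidable whether a counter machine started with empty registers halts \cite{M}.

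The encoding of registers by prime powers in the next proof is that of Minsky \cite{M} and Conway \cite{C}.

\begin{lemma}\label{lem.prog}
From a counter machine $\mathcal M$ one can compute a program with the following properties. If $\mathcal M$, started with empty registers, does not halt, then $Z=\varnothing$. If it halts, then $\theta$ is transcendental.
\end{lemma}
\begin{pf}
We extend $\mathcal M$ to a machine $\mathcal M'$ that never halts. When $\mathcal M$ halts, $\mathcal M'$ puts $2$ in a new register $X$ and then repeats the following forever: pass once through a new state, the only marked one, and replace $X$ by $X^2$. Two nested loops, using auxiliary registers that are emptied afterwards, perform the squaring in $O(X^2)$ steps. By adding a state and a register we may assume the initial state is never re-entered.

Assign distinct primes $p_1,\dots,p_s$ to the registers of $\mathcal M'$, choose a prime $q$ larger than all of them, and put $m=qp_1\cdots p_s$. Record the content of the $j$th register as the exponent of $p_j$ in $c$. Then $\gcd(c,m)$ tells us which registers are zero. Take the multiplier $\mu$ to be $qp_j$ when $1$ is added to the $j$th register, $q/p_j$ when $1$ is subtracted from it, and $q$ when a test finds zero. This defines a program that passes through the same states as $\mathcal M'$. If $\mathcal M$ does not halt, then $Z=\varnothing$.

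Suppose $\mathcal M$ halts, and write $Z=\{\tau_0<\tau_1<\cdots\}$. At time $\tau_j$ the register $X$ holds $X_j=2^{2^j}$. A register grows by at most $1$ in each step, so $\tau_j\ge X_j$. On the other hand, $\tau_j=\tau_0+O(X_1+\cdots+X_j)=O(X_j)$. Since $X_{j+1}=X_j^2$, it follows that $\tau_{j+1}/\tau_j\to\infty$.

Let $\theta_j$ be the part of the sum defining $\theta$ with $i\le\tau_j$. By (\ref{eq.ci}), $M^{\tau_j+1}\theta_j$ is an integer and
$$
0<\theta-\theta_j\le 1/c_{\tau_{j+1}}\le\lambda^{-\tau_{j+1}} .
$$
For every $K$, the right-hand side is less than $(M^{\tau_j+1})^{-K}$ when $j$ is large. Thus $\theta$ is a Liouville number, and hence transcendental.
\end{pf}

\section{The algebra of a program}\label{sect.alg}

A program is fixed for the whole of this section.

\subsection{Letters}
Put $I:=\Sigma\times\{1,\dots,m\}$. For $\iota=(\sigma,\rho)\in I$ let $d=\gcd(\rho,m)$ and $\mu=\mu(\sigma,d)$, and define
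$$
e_\iota:=(\mu-1)m,\qquad f_\iota:=(\mu-1)\rho,\qquad
\iota^+:=(\sigma,\rho+1),\qquad \iota^*:=(\nu(\sigma,d),m),
$$
where $m+1$ is read as $1$. Both $e_\iota$ and $f_\iota$ are positive integers because $d$ divides $m$ and $\rho$. We call $\iota$ {\sf blocked} if $\sigma=\sigma_0$ and $d>1$. We write $\iota_0:=(\sigma_0,m)$.

The alphabet $G$ consists of six letters $a,x,y,w,z,b$ together with the {\sf heads}
$$
s_\iota,\quad \ell_\iota,\quad r_\iota\qquad(\iota\in I).
$$
The letters $a$ and $b$ are end markers, and $z$ is unused space. A head $s_\iota$ scans the counter to find its residue modulo $m$. The heads $\ell_\iota$ and $r_\iota$ travel left and right to carry out a multiplication.

\subsection{Legal words}
A word is {\sf legal} if it has one of the forms
\begin{equation}\label{eq.legal}
a^\epsilon x^{n_1}y^{n_2}\,h\,w^{n_3}z^{n_4}b^\delta,\qquad
a^\epsilon x^{n_1}y^{n_2},\qquad
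w^{n_3}z^{n_4}b^\delta,
\end{equation}
where $\epsilon,\delta\in\{0,1\}$, the $n_i$ are non-negative, $h$ is a head, and $n_2=0$ if $h$ is one of the $s_\iota$.

A word is legal if and only if all its subwords of length two are legal. Indeed, the latter condition says that the letters appear in the order $a$, $x$, $y$, head, $w$, $z$, $b$; that $a$, $b$, and heads are not repeated; that one cannot get from $\{a,x,y\}$ to $\{w,z,b\}$ except through a head; and that $y$ does not precede any $s_\iota$.

\subsection{Rules}
For each $\iota=(\sigma,\rho)\in I$ consider the following {\sf moves}:
$$
\begin{array}{lrcll}
({\rm R}1)\quad & s_\iota\, w &\longrightarrow& x\,s_{\iota^+} &\\[2pt]
({\rm R}2) & x^\rho s_\iota\, z^{f_\iota} &\longrightarrow& \ell_\iota\, w^{\rho+f_\iota} &\quad\hbox{if $\iota$ is not blocked}\\[2pt]
({\rm R}3) & y\,\ell_\iota &\longrightarrow& \ell_\iota\, w &\\[2pt]
({\rm R}4) & x^m\ell_\iota &\longrightarrow& r_\iota\, w^m &\\[2pt]
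({\rm R}5) & r_\iota\, w &\longrightarrow& y\,r_\iota &\\[2pt]
({\rm R}6) & r_\iota\, z^{e_\iota} &\longrightarrow& \ell_\iota\, w^{e_\iota} &\\[2pt]
({\rm R}7) & a\,\ell_\iota &\longrightarrow& a\,s_{\iota^*}. &
\end{array}
$$
The {\sf rules} are the moves (R7), and the replacements
$$
\xi U\zeta\longrightarrow\xi V\zeta
$$
where $U\to V$ is one of (R1)--(R6) and $\xi,\zeta$ are letters for which $\xi U\zeta$ is legal. Thus (R1)--(R6) may be applied only when there is a further letter on each side. All rules preserve length.

Two words are {\sf equivalent} if they are connected by applications of rules and their inverses. A legal word is {\sf terminal} if no rule applies to it.

\begin{lemma}\label{lem.term}
A word equivalent to a legal word is legal. Every equivalence class of legal words contains exactly one terminal word.
\end{lemma}
\begin{pf}
In (R1), (R2), and (R4) the letter $\xi$ is $a$ or $x$. In (R3), (R5), and (R6) it is $a$, $x$, or $y$. In every case $\zeta$ is $w$, $z$, or $b$. It follows from (\ref{eq.legal}) that both sides of each rule are legal.

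The two sides of a rule begin with the same letter. They also end with the same letter, except in (R7), where both end with a head; and the same letters may follow every head. Since legality is tested on subwords of length two, it is preserved by the rules and their inverses.

A legal word has at most one head, and at most one rule applies to it. For $s_\iota$ and $r_\iota$ the move is determined by the letter after the head, and for $\ell_\iota$ by the letter before it.

Rules cannot be applied forever. The moves (R2) and (R6) reduce the number of $z$'s, and no move increases it. Under the remaining moves, a head $\ell_\iota$ travels left until it becomes a head of one of the other two kinds, and those only travel right.

Each legal word therefore leads to a well-defined terminal word. Applying a rule does not change that terminal word, so it is constant on equivalence classes.
\end{pf}

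\subsection{The algebra}
The {\sf overflow words} are
$$
s_\iota z^jb\quad(0\le j<f_\iota)\qquad\hbox{and}\qquad r_\iota z^jb\quad(0\le j<e_\iota),
$$
where $\iota=(\sigma,\rho)$ and $\sigma$ is marked. A legal word that contains an overflow word is terminal.

The {\sf algebra of the program} is the quotient $A$ of $k\langle G\rangle$ by the ideal generated by
\begin{enumerate}
\item the illegal words of length two,
\item the difference of the two sides of each rule,
\item the overflow words, and
\item the word $a\,s_{\iota_0}$.
\end{enumerate}
This is a finite binomial presentation, and it can be computed from the program.

Let $T_n$ be the number of terminal words of length $n$ that contain no overflow word.

\begin{lemma}\label{lem.count}
There are integers $\beta$ and $\gamma$ such that $T_n=\beta n+\gamma$ for $n\gg0$.
\end{lemma}
\begin{pf}
Choose $C$ larger than the lengths of all rules and overflow words. Whether a word in (\ref{eq.legal}) is counted by $T_n$ depends only on its form, on $\epsilon$, $\delta$, $h$, and on the numbers $\min\{n_i,C\}$. The words being counted therefore fall into finitely many disjoint families. In each family some of the $n_i$ are fixed, and the others range independently over all integers $\ge C$.

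For large $n$, a family with no free exponent has no words of length $n$, a family with one free exponent has one, and a family with two has $n-n_0$ for some constant $n_0$. It remains to show that a legal word in which three of the $n_i$ are $\ge C$ is not terminal.

Such a word has a head, with at least $C$ letters on each side of it.
\begin{itemize}
\item If the head is $s_\iota$, then $n_2=0$, so $n_3\ge C$ and (R1) applies.
\item If it is $r_\iota$, then either $n_3>0$ and (R5) applies, or $n_3=0$, $n_4\ge C$, and (R6) applies.
\item If it is $\ell_\iota$, then either $n_2>0$ and (R3) applies, or $n_2=0$, $n_1\ge C$, and (R4) applies.
\end{itemize}
This proves the lemma.
\end{pf}

\subsection{The rules imitate the program}
Fix an integer $N\ge0$ and a letter $\omega\in\{z,b\}$. For $0\le c\le N$ define
$$
W(\sigma,c):=a\,s_{(\sigma,m)}\,w^c z^{N-c}\,\omega .
$$
This is a legal word of length $N+3$.

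\begin{lemma}\label{lem.step}
Suppose that $1\le c\le N$, and that $\gcd(c,m)=1$ if $\sigma=\sigma_0$. Let $(\sigma',c')$ be obtained from $(\sigma,c)$ by one step of the program.
\begin{enumerate}
\item If $c'\le N$, the rules transform $W(\sigma,c)$ into $W(\sigma',c')$.
\item If $c'>N$, the rules transform $W(\sigma,c)$ into a terminal word whose head has an unblocked index, and from which $c$ can be recovered. That word contains an overflow word if and only if $\omega=b$ and $\sigma$ is marked.
\end{enumerate}
\end{lemma}
\begin{pf}
Write $c=\rho+m\kappa$ with $1\le\rho\le m$ and $\kappa\ge0$. Put $\iota=(\sigma,\rho)$, $e=e_\iota$, and $f=f_\iota$. Then $\iota$ is not blocked, and
$$
c'=c+f+e\kappa .
$$
Applying (R1) $c$ times gives
\begin{equation}\label{eq.stop1}
a\,x^c s_\iota\, z^{N-c}\,\omega .
\end{equation}
This is terminal if $N-c<f$. Otherwise (R2) turns it into $W_0$, where
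$$
W_j:=a\,x^{m(\kappa-j)}\,\ell_\iota\, w^{\rho+f+(m+e)j}\,z^{N-c-f-ej}\,\omega .
$$

Suppose $W_j$ has been reached and $j<\kappa$. Then (R4), followed by (R5) as often as possible, gives
\begin{equation}\label{eq.stop2}
a\,x^{m(\kappa-j-1)}\,y^{\rho+f+(m+e)j+m}\,r_\iota\,z^{N-c-f-ej}\,\omega .
\end{equation}
This is terminal if $N-c-f-ej<e$. Otherwise (R6), followed by (R3) as often as possible, gives $W_{j+1}$.

If $c'\le N$, the process reaches $W_\kappa=a\,\ell_\iota w^{c'}z^{N-c'}\omega$, and (R7) turns this into $W(\sigma',c')$.

If $c'>N$, the process stops at (\ref{eq.stop1}) or at (\ref{eq.stop2}). In (\ref{eq.stop1}), $c$ is the number of $x$'s. In (\ref{eq.stop2}), the head determines $\rho$, $e$, and $f$; the number of $y$'s then determines $j$; and the number of $x$'s determines $\kappa$, hence $c$. The last assertion follows from the inequalities under which these two words are terminal.
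\end{pf}

We call a legal word {\sf initial} if it contains $a\,s_{\iota_0}$. Define
$$
B(N):=\#\big\{g\ge1\ \big|\ \gcd(g,m)=1\ \hbox{ and }\ c_ig\le N<c_{i+1}g\ \hbox{ for some }i\in Z\big\}.
$$

\begin{lemma}\label{lem.init}
Let $n=N+3\ge3$. There are $2n-3$ initial words of length $n$, and no two of them are equivalent. Exactly $B(N)$ of them are equivalent to a word containing an overflow word.
\end{lemma}
\begin{pf}
The initial words of length $n$ are $a\,s_{\iota_0}w^{n-2}$ and the words $W(\sigma_0,g)$ with $0\le g\le N$ and $\omega\in\{z,b\}$. There are $1+2(N+1)=2n-3$ of them.

The rules do not change the last letter of a word ending in $w$, $z$, or $b$. Hence $a\,s_{\iota_0}w^{n-2}$ is equivalent to no other initial word, and its terminal word contains no overflow word. For the same reason we may fix $\omega$. By Lemma \ref{lem.term}, it is then enough to recover $g$ from the terminal word of $W(\sigma_0,g)$.

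Suppose $\gcd(g,m)>1$; this includes $g=0$. The terminal word is $a\,x^gs_\iota z^{N-g}\omega$ with $\iota$ blocked, and it determines $g$. It contains no overflow word because $\sigma_0$ is not marked.

Suppose $\gcd(g,m)=1$, and let $i$ be the unique index with $c_ig\le N<c_{i+1}g$. By Lemma \ref{lem.step}(1), $W(\sigma_0,g)$ is transformed into $W(\sigma_i,c_ig)$. By Lemma \ref{lem.step}(2), the terminal word has an unblocked head and determines $c_ig$. It therefore determines $g$, the largest divisor of $c_ig$ that is prime to $m$. It contains an overflow word if and only if $\omega=b$ and $i\in Z$.

Finally, a legal word containing an overflow word is terminal, so only the terminal word of each class needs to be examined.
\end{pf}

\section{The Proof of Theorem 1.1}\label{sect.proof}

\subsection{The Hilbert function of the algebra of a program}

\begin{prop}\label{prop.hilb}
The algebra $A$ of any program has quadratic growth. There are integers $\beta'$ and $\gamma'$ such that
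\begin{equation}\label{eq.dim}
\dim A_n=\beta' n+\gamma'+B(n-3)\qquad\hbox{for } n\gg0 .
\end{equation}
Moreover,
$$
\dim A_n=\Big(\beta'+\frac{\varphi(m)}{m}\,\theta\Big)n+O(\log n).
$$
\end{prop}
\begin{pf}
By Lemmas \ref{lem.basis} and \ref{lem.term}, $\dim A_n$ is the number of classes of legal words of length $n$ that contain neither an initial word nor a word with an overflow subword. There are $T_n$ classes with no word of the second kind. By Lemma \ref{lem.init}, exactly $2n-3-B(n-3)$ of those contain an initial word. Hence
$$
\dim A_n=T_n-(2n-3)+B(n-3)\qquad(n\ge3),
$$
and (\ref{eq.dim}) follows from Lemma \ref{lem.count}.

For real $v\ge0$, let $\pi(v)$ be the number of positive integers $g\le v$ prime to $m$. Then $\pi(v)=\varphi(m)v/m+O(1)$, and
\begin{equation}\label{eq.B}
B(N)=\sum_{i\in Z}\big(\pi(N/c_i)-\pi(N/c_{i+1})\big).
\end{equation}
By (\ref{eq.ci}), only $O(\log N)$ indices satisfy $c_i\le N$. The other indices contribute $0$ to (\ref{eq.B}), and they contribute at most $1$ in total to $N\theta$. Therefore
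$$
B(N)=\frac{\varphi(m)}{m}\,\theta N+O(\log N).
$$

This gives the asymptotic formula, and in particular $\dim A_n=O(n)$. No rule or inverse rule applies to the legal words $x^iy^{n-i}$, and they are not zero in $A$. Thus $\dim A_n\ge n+1$, and $A$ has quadratic growth.
\end{pf}

\subsection{The proof of Theorem \ref{thm.main}}\label{sect.4.2}
Apply Lemma \ref{lem.prog} to a machine that halts, and let $A$ be the algebra of the resulting program. By Proposition \ref{prop.hilb}, $\dim A_n=\alpha n+O(\log n)$, where
$$
\alpha=\beta'+\frac{\varphi(m)}{m}\,\theta
$$
is transcendental. Also $\alpha\ge1$, because $\dim A_n\ge n+1$.

It follows that $(1-t)^2H_A(t)\to\alpha$ as $t\to1^-$. If $H_A$ were rational it would belong to $\QQ(t)$, since its coefficients are integers, and this limit would be rational. So $H_A$ is not rational.

The P\'olya--Carlson theorem \cite{Ca} says that a power series with integer coefficients and radius of convergence $1$ either is rational or has the unit circle as a natural boundary. The second alternative therefore holds for $H_A$. In particular, $H_A$ is transcendental. \hfill$\square$

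\subsection{The proof of Theorem \ref{thm.undec}}
Given a counter machine $\mathcal M$, compute the program in Lemma \ref{lem.prog} and then the presentation of its algebra $A$. By Proposition \ref{prop.hilb}, $A$ has quadratic growth.

If $\mathcal M$ does not halt, then $Z=\varnothing$, so $B=0$ and $H_A$ is rational by (\ref{eq.dim}). If $\mathcal M$ halts, then $H_A$ is not rational by section \ref{sect.4.2}. An algorithm for deciding rationality would therefore decide whether $\mathcal M$ halts. \hfill$\square$

\section{An Example}\label{sect.ex}

A very small program already gives an irrational series. Take $m=2$ and three states $\sigma_0$, $\sigma'$, $\sigma''$, of which only $\sigma'$ is marked. Let every step double the counter, and let the states succeed one another as
$$
\sigma_0\to\sigma'\to\sigma''\to\sigma'\to\sigma''\to\cdots .
$$
The algebra $A$ has $24$ generators. Here $c_i=2^i$ and $Z$ is the set of odd numbers, so (\ref{eq.B}) becomes
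$$
B(N)=\sum_{i\ge1}(-1)^{i-1}\pi(N/2^i).
$$
By (\ref{eq.dim}) there is a polynomial $p\in\ZZ[t]$ such that
$$
H_A(t)=\frac{p(t)}{(1-t)^2}+\frac{t^3}{1-t}\sum_{i\ge1}(-1)^{i-1}\frac{t^{2^i}}{1-t^{2^{i+1}}}.
$$

In the last sum, the coefficient of $t^N$ is $(-1)^{i-1}$ when $N=2^ig$ with $i\ge1$ and $g$ odd, and it is zero when $N$ is odd. This sequence has no eventual period $P$, because its terms at $2^jP$ and $2^{j+1}P$ have opposite signs for all $j\ge1$. A bounded sequence of integers with rational generating function is eventually periodic, so $H_A$ is not rational.

In this example $\theta=1/3$. Thus $H_A$ can be irrational even when $\lim\dim A_n/n$ is rational.

\section{Quadratic algebras}\label{sect.quad}

For $d\ge1$ write $A^{(d)}:=\bigoplus_{n\ge0}A_{dn}$, with $A_{dn}$ placed in degree $n$. The following is the binomial case of a result of Backelin and Fr\"oberg \cite{BF}.

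\begin{lemma}\label{lem.ver}
Suppose $A$ has a finite binomial presentation with relations of degree at most $d+1$. Then one can compute a finite binomial presentation of $A^{(d)}$ in which every relation has degree two.
\end{lemma}
\begin{pf}
Take the words of length $d$ as generators. If a word is cut into blocks of length $d$, every subword of length at most $d+1$ lies in one block or in two consecutive blocks. Hence $A^{(d)}$ is defined by the elements $UqV$ of length $d$ or $2d$, where $q$ is a defining relation of $A$ and $U,V$ are words.

Those of length $d$ merely delete or identify generators. After they have been eliminated, the remaining relations are words, or differences of words, of degree two in the new generators.
\end{pf}

\begin{prop}
Theorems \ref{thm.main} and \ref{thm.undec} hold for binomial presentations in which every relation has degree two.
\end{prop}
\begin{pf}
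Let $A$ be the algebra of a program produced by Lemma \ref{lem.prog}, and choose $d$ as in Lemma \ref{lem.ver}. Then $A^{(d)}$ has quadratic growth.

If the machine does not halt, $\dim A_{dn}$ is a linear polynomial in $n$ for $n\gg0$, so the Hilbert series of $A^{(d)}$ is rational. If it halts, $\dim A_{dn}=d\alpha n+O(\log n)$ with $d\alpha$ transcendental, and the argument in section \ref{sect.4.2} applies to $A^{(d)}$.
\end{pf}

\section{A Remark}\label{sect.rem}

Over a finite field, the growth in Theorem \ref{thm.main} cannot be lowered. This follows from \cite{P1}; we include the short argument.

\medskip
\noindent{\bf Proof of Corollary \ref{cor.sharp}.}
Let $k$ be finite, and let $A$ be a finitely presented graded algebra of Gelfand--Kirillov dimension less than $2$. Then $\dim A_n\le n$ for some $n\ge1$. Bergman's theorem \cite[Ch.~2]{KL} says that this forces the sequence $(\dim A_n)$ to be bounded.

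Let $R_j\subset A_1^{\otimes j}$, $2\le j\le d$, be the spaces of defining relations. For $n\ge d$, the space $A_n$ is the cokernel of the natural map
$$
\bigoplus_{j}A_{n-j}\otimes R_j\longrightarrow A_{n-1}\otimes A_1 .
$$
Hence the spaces $A_{n-d},\dots,A_{n-1}$, together with the right multiplications by $A_1$ between them, determine up to isomorphism the corresponding data for $n+1$. The dimensions are bounded and $k$ is finite, so there are only finitely many such data. Therefore $\dim A_n$ is eventually periodic and $H_A$ is rational.

Theorem \ref{thm.main} provides an algebra of dimension $2$ whose Hilbert series is not rational. \hfill$\square$

\medskip
Nor does a polynomial identity restore rationality in quadratic growth. A legal word has at most six places where adjacent letters differ, and every commutator is a linear combination of words having at least one such place. The algebra of every program, and each of its Veronese subalgebras, therefore satisfies the identity
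$$
[u_1,v_1][u_2,v_2]\cdots[u_7,v_7]=0 .
$$

\end{document}
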